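# Probing ALP couplings to electroweak gauge bosons beyond one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rare meson decays constrain the couplings $g_{aW}$ and $g_{aB}$ of an axion-like particle (ALP) to electroweak gauge bosons through a loop-induced flavor-changing vertex. We calculate the two-loop QCD correction to this vertex, together with all two-loop terms enhanced by the logarithm of the ultraviolet scale $\Lambda$. The QCD correction follows from an identity, valid to every order in $\alpha_s$, that relates the ALP loop function to the Standard Model functions $X$ and $Y$. For $\Lambda=10$ TeV, the new terms lower the top-quark amplitude by 9% for $g_{aW}$ and raise it by 31% for $g_{aB}$, relative to one-loop matching with renormalization-group running. For a long-lived ALP below about 10 MeV, the 2016–2024 NA62 data then give $|g_{aW}+0.027g_{aB}|<1.6\times10^{-6}\,\mathrm{GeV}^{-1}$. Adding $Z\to\gamma a$ gives $|g_{aW}|<3.6\times10^{-6}\,\mathrm{GeV}^{-1}$ for any ratio $g_{aB}/g_{aW}$.

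## I. Introduction

An ALP can be produced in rare meson decays even if it has no direct coupling to quarks. Izaguirre, Lin and Shuve [1] showed that its coupling to $W$ bosons generates a finite flavor-changing neutral current (FCNC) at one loop.

Sun, Xing and Yun [2] used this vertex to survey the limits on $g_{aW}$ and $g_{aB}$ for four fixed ratios of the couplings. Their strongest meson bound is $g_{aW}<10^{-5.4}\simeq4\times10^{-6}\,\mathrm{GeV}^{-1}$, from $K^+\to\pi^+a$. In their treatment the vertex is independent of the ultraviolet (UV) scale and vanishes when $g_{aW}=0$.

Neither property survives at higher order. The most complete description known to us combines renormalization-group (RG) running [3–5] with one-loop weak-scale matching [5], and has been applied widely [6–8]. Recent work has refined the hadronic amplitudes [9,10] and the kaon limit [11,12]. Two-loop matching has been studied for the ALP–gluon coupling [13].

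For the electroweak couplings, two short-distance effects have to our knowledge not been calculated:

1. The QCD correction to the $W$ loop. Without it, the choice of top-mass scale moves the rate by $\pm10\%$.
2. The two-loop mixing of the gauge couplings into flavor-changing currents through the top Yukawa coupling. Without it, the single logarithm of $\Lambda$ is incomplete.

In this paper we obtain both in closed form. We write the vertex as an integral over the parity-odd forward Compton amplitude of a quark, an idea borrowed from the $\gamma W$ box in beta decay [14]. We then update the four scenarios of Ref. [2] and remove the assumption of a fixed ratio. Earlier multi-coupling analyses include Refs. [15,16].

Section II contains the derivations. Section III evaluates the decay rates, Sec. IV gives the bounds, and Sec. V concludes.

## II. ALP interactions beyond one loop

We use the normalization of Ref. [2],

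$$
\mathcal L=-\frac{g_{aW}}4\,aW^A_{\mu\nu}\tilde W^{A\mu\nu}-\frac{g_{aB}}4\,aB_{\mu\nu}\tilde B^{\mu\nu},\tag{1}
$$

with couplings defined at the weak scale. We assume that the heavy states generating Eq. (1) reach Standard Model (SM) matter only through electroweak gauge bosons. For $m_a\ll m_W$, the quantity to be computed is $c_{ij}$ in

$$
\mathcal L\supset c_{ij}\,\partial_\mu a\,\bar d_j\gamma^\mu P_Ld_i+\mathrm{H.c.},\qquad i\ne j.\tag{2}
$$

With $\lambda_n=V_{ni}V^*_{nj}$ and $x_n=m_n^2/m_W^2$, the one-loop result is [1]

$$
c_{ij}=\frac{3g^2g_{aW}}{64\pi^2}\sum_{n=c,t}\lambda_nF_0(x_n),\qquad
F_0(x)=\frac{x(1-x+x\ln x)}{(1-x)^2}.\tag{3}
$$

### A. Sum rule for the quark coupling

The ALP vertex is proportional to $\epsilon_{\alpha\beta\mu\nu}k^\mu p_a^\nu$, where $k$ is the gauge-boson momentum. It is already linear in $p_a$, so the rest of the diagram can be taken at zero external momenta. That remainder is the forward scattering amplitude of a virtual gauge boson on a quark.

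After removing the gauge couplings and summing over generators $t^A$, we write this amplitude as

$$
\mathcal M^{\alpha\beta}=-2\,C(Q^2)\,\frac{A^{\alpha\beta}P_L}{k^2}+\dots,\qquad
A^{\alpha\beta}=\gamma^{\alpha\rho\beta}k_\rho,\quad Q^2=-k^2.\tag{4}
$$

Here $\gamma^{\alpha\rho\beta}$ is the totally antisymmetrized product. The omitted terms are symmetric in $\alpha\beta$ or proportional to $k^\alpha$ or $k^\beta$, and vanish against the ALP vertex. The factor 2 counts the direct and crossed graphs, so a massless left-handed fermion has $C=t^At^A$ at tree level.

Contracting $A^{\alpha\beta}$ with the vertex and averaging over the direction of $k$ gives a constant times $k^2\slashed p_a$. Since $d^4k\propto Q^2dQ^2$, a gauge boson $V$ with coupling $g_V$ contributes

$$
c=-\frac{3g_V^2g_{aV}}{32\pi^2}\int_0^\infty\frac{Q^2\,dQ^2}{(Q^2+m_V^2)^2}\,C(Q^2).\tag{5}
$$

The prefactor is purely kinematic, and we fix it from Eq. (3) as follows.

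At leading electroweak order only $W^\pm$ exchange changes flavor, and $C=\frac12\sum_n\lambda_nS(Q^2,m_n^2)$. At tree level $S=Q^2/(Q^2+m^2)$. CKM unitarity leaves only $\Delta=S(Q^2,0)-S(Q^2,m^2)$. To all orders in QCD, $F_0$ is therefore replaced by

$$
F=\int_0^\infty\frac{Q^2\,dQ^2}{(Q^2+m_W^2)^2}\,\Delta(Q^2).\tag{6}
$$

The tree-level value $\Delta=m^2/(Q^2+m^2)$ returns Eq. (3). At each order $\Delta$ is at most logarithmic for $Q\to0$ and falls as $m^2/Q^2$ times logarithms for $Q\to\infty$, so the integral converges in four dimensions. Note that $\Delta$ is a pure QCD quantity and does not depend on $m_W$.

### B. QCD correction

The top-quark contributions to $d_i\to d_j\nu\bar\nu$ and to the axial lepton current in $d_i\to d_j\ell^+\ell^-$ have coefficients $+X(x_t)$ and $-Y(x_t)$ in a common normalization [17]. Define $D=\frac43(X-Y)$. At leading electroweak order and to every order in $\alpha_s$,

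$$
\boxed{F(x)=\int_0^x\frac{dz}{z}\,D(z)-D(x)}\tag{7}
$$

where $\alpha_s(\mu)$ and $\mu/m$ are held fixed in the integral.

To prove this, add the neutrino and charged-lepton amplitudes in 't Hooft–Feynman gauge, with massless leptons. The axial $Z$ coupling is proportional to $T_3$, so the $Z$ penguins cancel. The photon has no axial coupling, and Goldstone bosons decouple from the leptons. Only the $WW$ boxes remain.

The two $W$ bosons attach to a neutrino and to a charged lepton in opposite order. The sum of the lepton lines is thus

$$
\frac{\gamma_\beta\slashed k\gamma_\alpha-\gamma_\alpha\slashed k\gamma_\beta}{k^2}P_L=-\frac{2A_{\alpha\beta}P_L}{k^2}.\tag{8}
$$

This projects onto the same structure of Eq. (4) as the ALP vertex does, with one extra factor $1/k^2$. Gluons attach neither to the leptons nor to the $W$ bosons. Hence, with the same $\Delta$ as in Eq. (6),

$$
D=\int_0^\infty\frac{m_W^2\,dQ^2}{(Q^2+m_W^2)^2}\,\Delta(Q^2).\tag{9}
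$$

The normalization follows from lowest order, where both sides equal $xJ(x)$ with

$$
J(x)=\frac{x-1-\ln x}{(x-1)^2}.\tag{10}
$$

Finally, insert

$$
\frac{Q^2}{(Q^2+m_W^2)^2}=\int_{m_W^2}^\infty\frac{ds}{s}\frac{s}{(Q^2+s)^2}-\frac{m_W^2}{(Q^2+m_W^2)^2}
$$

into Eq. (6) and set $z=m^2/s$. This gives Eq. (7).

Now expand $F=F_0+a_sF_1$, with $a_s=\alpha_s/4\pi$, and similarly for $X$ and $Y$. The two-loop $\overline{\rm MS}$ functions are known [17,18]. Subtracting Eq. (18) of Ref. [17] from its Eq. (4) gives

$$
\begin{aligned}
X_1-Y_1={}&-\frac{13x+3x^2}{(1-x)^2}+\frac{x-17x^2}{(1-x)^3}\ln x+\frac{3x+9x^2}{(1-x)^3}\ln^2x\\
&-\frac{6x\,\mathrm{Li}_2(1-x)}{(1-x)^2}+6x\,\frac{d(xJ)}{dx}\ln\frac{\mu^2}{m_W^2}.
\end{aligned}\tag{11}
$$

Set $\mu=m$ and introduce $\ell(x)=\mathrm{Li}_2(1-1/x)=-\mathrm{Li}_2(1-x)-\frac12\ln^2x$. Using $\ell'=-\ln x/[x(1-x)]$, we find

$$
\begin{aligned}
\frac{X_1-Y_1}{x}&=-\frac{13+3x}{(1-x)^2}-\frac{(11+5x)\ln x}{(1-x)^3}+\frac{6\ell}{(1-x)^2}\\
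&=\frac{d}{dx}\left[\frac{x(6\ell-8)}{1-x}-\frac{(5x+3x^2)\ln x}{(1-x)^2}\right].
\end{aligned}\tag{12}
$$

The bracket vanishes at $x=0$, so Eq. (7) yields

$$
\boxed{F_1=\frac{4x}{3}\left[\frac{5+11x-6x\,\ell(x)}{(1-x)^2}+\frac{6+7x+3x^2}{(1-x)^3}\ln x\right]+8xF_0'(x)\ln\frac{\mu^2}{m^2}}\tag{13}
$$

The last term restores general $\mu$, with $m=m(\mu)$.

There are three checks on this result.

- $F_1$ is regular at $x=1$.
- For $x\to0$ it gives $F=[m^2(m_W)/m_W^2](1+20a_s/3)$. The logarithm is exactly that of the running mass, as it must be for an integral dominated by $Q\sim m_W$.
- For $x\to\infty$, Eq. (9) requires $D$ to approach the massless amplitude $S$. Equation (12) gives $D\to1-\alpha_s/\pi$, the known correction to the Gross–Llewellyn Smith sum rule [19].

### C. Yukawa correction

The UV logarithms require $C(Q^2)$ at order $y_t^2$ in the unbroken phase. Consider a left-handed $\psi$, a right-handed $\chi$ and a scalar $\phi$, coupled by $-y\bar\psi\chi\phi+\mathrm{H.c.}$ Their charges satisfy $e_\phi=e_\psi-e_\chi$. A small scalar mass $m_\phi$ regulates the infrared.

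We define

$$
h=\frac{y^2}{16\pi^2},\qquad B=\frac1\epsilon-\ln\frac{Q^2}{\mu^2}+2,\qquad l_\phi=\ln\frac{Q^2}{m_\phi^2}.
$$

The symbol $\langle\cdots\rangle$ denotes $\int d^4l/(i\pi^2)$, continued to $4-2\epsilon$ dimensions in the $\overline{\rm MS}$ convention. Only an open fermion line occurs, and we use an anticommuting $\gamma_5$. Feynman parameters give

$$
\begin{gathered}
\left\langle\frac{l^\mu}{l^4(l+k)^2}\right\rangle=-\frac{k^\mu}{k^2},\qquad
\left\langle\frac{l^\mu l^\nu}{l^4(l+k)^2}\right\rangle=\frac B4g^{\mu\nu}+\frac{k^\mu k^\nu}{2k^2},\\
\left\langle\frac{l^\mu l^\nu}{l^4(l+k)^4}\right\rangle=\frac{g^{\mu\nu}}{2k^2}+(k^\mu k^\nu\text{ term}).
\end{gathered}\tag{14}
$$

Below, $\doteq$ means equality up to the terms omitted in Eq. (4).

*Reducible graphs.* The inverse $\psi$ propagator is $\slashed p(1+h\sigma)$, where $\slashed p\,\sigma=\langle\slashed l/[l^2((p-l)^2-m_\phi^2)]\rangle$. For the internal and external lines this gives

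$$
\sigma(k^2)=\frac B2,\qquad \sigma(0)=\frac1{2\epsilon}+\bar\sigma,\qquad
\bar\sigma=\frac12\ln\frac{\mu^2}{m_\phi^2}+\frac14 .
$$

Each vertex $e_\psi\gamma^\beta$ receives the correction

$$
h\left\langle\frac{-e_\chi(\slashed l+\slashed k)\gamma^\beta\slashed l+e_\phi\,\slashed l\,(2l+k)^\beta}{l^4(l+k)^2}\right\rangle
\doteq h\left(e_\psi\frac B2-e_\chi\right)\gamma^\beta.\tag{15}
$$

The poles cancel between the two vertices, the internal propagator and the external factor $1-h\sigma(0)$. What remains is

$$
\delta C_{\rm red}=h\left[e_\psi^2\left(\frac34-\frac{l_\phi}2\right)-2e_\psi e_\chi\right].\tag{16}
$$

*Irreducible graphs.* Their contributions to $C$ are UV finite. Graphs with both gauge bosons on $\phi$ contain a single Dirac matrix and do not contribute. With one gauge boson on $\chi$ and one on $\phi$, we have

$$
-he_\chi e_\phi\left\langle\frac{(\slashed l+\slashed k)\gamma^\beta\slashed l\,(2l+k)^\alpha}{l^4(l+k)^4}\right\rangle\doteq-he_\chi e_\phi\frac{A^{\alpha\beta}}{k^2}.\tag{17}
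$$

Including the crossed graph, $\delta C_{\chi\phi}=he_\chi e_\phi$.

With both gauge bosons on $\chi$, let $\mathcal D=l^2(l^2-m_\phi^2)(l+k)^2$. The identities $\gamma^{\alpha\rho\beta}\propto\epsilon^{\alpha\rho\beta\sigma}\gamma_\sigma\gamma_5$ and $\slashed l\gamma_\sigma\gamma_5\slashed l=(l^2\gamma_\sigma-2l_\sigma\slashed l)\gamma_5$ give

$$
he_\chi^2\left\langle\frac{\slashed l\gamma^\alpha(\slashed l+\slashed k)\gamma^\beta\slashed l}{l^2\,\mathcal D}\right\rangle\doteq he_\chi^2(I_1-2I_2)A^{\alpha\beta}.\tag{18}
$$

Here $I_1k^\rho=\langle(l+k)^\rho/\mathcal D\rangle$ and $I_2=\frac13\langle\sin^2\theta/\mathcal D\rangle$, with $\theta$ the Euclidean angle between $l$ and $k$.

Let $s_>$ and $s_<$ be the larger and smaller of $l_E^2$ and $Q^2$. The angular averages of $1/(l+k)_E^2$ and $\sin^2\theta/(l+k)_E^2$ are $1/s_>$ and $(3-s_</s_>)/(4s_>)$. The radial integrals then give $k^2I_1=l_\phi$ and $k^2I_2=l_\phi/4+1/8$, so that

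$$
\delta C_{\chi\chi}=he_\chi^2\left(\frac14-\frac{l_\phi}2\right).\tag{19}
$$

*Matching onto currents.* The tree-level coefficients of $\bar\psi\gamma^\mu\psi$ and $\bar\chi\gamma^\mu\chi$ are $e_\psi^2$ and $-e_\chi^2$, and that of the scalar current is zero. The renormalized matrix elements of the two fermion currents in a $\psi$ state are $1-h\bar\sigma$ and $h\bar\sigma$, which sum to one by fermion-number conservation.

The Wilson coefficient is therefore the sum of all the graphs plus $h\bar\sigma(e_\psi^2+e_\chi^2)$. The regulator $m_\phi$ cancels, and we obtain

$$
C_\psi=e_\psi^2+h\left[r-\frac N2\ln\frac{Q^2}{\mu^2}\right],\qquad
N=e_\psi^2+e_\chi^2,\quad r=e_\psi^2-e_\psi e_\chi-\frac{e_\chi^2}2.\tag{20}
$$

Crewther's relation [20] provides a check. By parity, $C_\chi$ equals $-C_\psi$ with the charges exchanged, so $C_\psi+C_\chi=(e_\psi^2-e_\chi^2)(1+3h/2)$. The two-loop gauge beta function [21] shows that the vector-current correlator is corrected by $1-3h/2$. The product is uncorrected at order $h$, as non-renormalization of the anomaly requires.

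In the SM, $\psi$ is the quark doublet, $\chi=u_R$ and $\phi=\tilde H$. The factor $y^2$ becomes $Y_uY_u^\dagger$, whose off-diagonal element is $\lambda_ty_t^2$. For $SU(2)_L$ the generators act along a single doublet line, so $e_\psi^2\to3/4$ and $e_\chi=0$. For hypercharge, $e_\psi=1/6$ and $e_\chi=2/3$. Thus

$$
N_W=r_W=\frac34,\qquad N_B=\frac{17}{36},\qquad r_B=-\frac{11}{36}.\tag{21}
$$

### D. Ultraviolet logarithms

A single logarithm that accompanies a double logarithm has meaning only once $\Lambda$ is defined. In a UV completion, the ALP vertex carries a form factor $\Phi(Q^2)$ with $\Phi(0)=1$ and $\Phi(\infty)=0$. We define

$$
\ln\Lambda^2=-\int_0^\infty dQ^2\,\Phi'(Q^2)\ln Q^2,\qquad L=\ln\frac{\Lambda^2}{m_t^2}.\tag{22}
$$

For example, the triangle graph of a heavy fermion of mass $M$ gives $\Phi=\int_0^1dz\,M^2/[M^2+z(1-z)Q^2]$. Then $\ln\Lambda^2=\ln M^2+2$, or $\Lambda\simeq2.72M$. We use one $\Lambda$ for both couplings, although each may be given its own.

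Differentiate $c_{ij}$ with respect to $L$ at fixed weak-scale couplings. Up to power corrections, the result comes from subgraphs with momenta of order $\Lambda$, which reduce to local operators. At two loops there are two possibilities.

(i) The whole graph is hard. Flavor change then requires $Y_uY_u^\dagger$, so the graph is of order $g_V^2y_t^2$ and is given by Eq. (20).

(ii) A one-loop subgraph is hard. It either shifts $g_{aV}$, which we hold fixed, or generates flavor-universal currents with the tree-level coefficients of Sec. II C.

For case (ii) we use the one-loop matching of Ref. [5]. Universal couplings $c_q$ and $c_u$ to quark doublets and up-type singlets induce

$$
\delta c_{ij}=\lambda_th\,(c_u-c_q)\left[\frac12\ln\frac{\mu^2}{m_t^2}-\frac14+\frac32J(x_t)\right],\tag{23}
$$

where now $h=y_t^2/16\pi^2$. In the normalization of $C$, the difference $c_u-c_q$ equals $-N_V$. Adding (i) and (ii) cancels $\mu$ and gives

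$$
C_{ij}(Q^2)=-\lambda_th\left\{N_V\left[\frac12\ln\frac{Q^2}{m_t^2}-\frac14+\frac32J\right]-r_V\right\}.\tag{24}
$$

This is linear in $\ln Q^2$. Equations (5) and (22) therefore imply $\partial c_{ij}/\partial L=-\sum_V3g_V^2g_{aV}C_{ij}(\Lambda^2)/32\pi^2$. Integrating gives our main result,

$$
\boxed{c_{ij}=\frac{3g^2}{64\pi^2}\Big\{\lambda_t\big[(F(x_t)+T_W)\,g_{aW}+\tan^2\theta_W\,T_B\,g_{aB}\big]+\lambda_cF(x_c)\,g_{aW}\Big\}}\tag{25}
$$

with

$$
T_W=\frac{3h}4\left[\frac{L^2}2+\Big(3J-\frac52\Big)L\right],\qquad
T_B=\frac{17h}{36}\left[\frac{L^2}2+\Big(3J+\frac{27}{34}\Big)L\right].\tag{26}
$$

The top-quark terms of Refs. [5,6] correspond at this order to $F_1=0$ and $r_V=0$. Since $r_W/N_W\neq r_B/N_B$, the new logarithms cannot both be absorbed into a common $\Lambda$. Two-loop electroweak terms without a factor $L$ are not included.

## III. Phenomenological analysis

### A. Size of the corrections

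We take $m_t(m_t)=162.7$ GeV, $m_W=80.37$ GeV, $\alpha_s(m_t)=0.1085$, $g^2=0.4262$ and $\tan^2\theta_W=0.301$. As in Ref. [2], we choose $\Lambda=10$ TeV. Then $x_t=4.098$, $J=0.176$, $h=5.53\times10^{-3}$ and $L=8.237$.

Equations (3) and (13) give

$$
F_0=1.145,\qquad F_1=-7.39,\qquad F(x_t)=1.081.\tag{27}
$$

Varying $\mu$ between $m_t/2$ and $2m_t$ moves $F_0$ over 1.09–1.20, whereas $F$ stays within 1.065–1.089. For charm, the small-$x$ limit with $m_c(m_W)=0.63$ GeV gives $F(x_c)=6.5\times10^{-5}$. This is about a quarter of the value obtained with $m_c(m_c)$.

The running of the couplings matters at this $\Lambda$. With $t=\ln(Q^2/m_t^2)$, the leading-logarithmic equations in $\alpha_s$ and $y_t$ are [5]

$$
\dot a_s=-7a_s^2,\quad \dot h=h\left(\tfrac92h-8a_s\right),\quad \dot c_{tt}=\tfrac92hc_{tt},\quad \dot c_{ij}=-\tfrac12\lambda_thc_{tt},
$$

where $c_{tt}=c_u-c_q$. Let a subscript 0 denote $t=0$. Their solution involves

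$$
\begin{gathered}
\eta=1+7a_{s0}t,\qquad U=1-\frac{9h_0}{2a_{s0}}\left(1-\eta^{-1/7}\right),\\
h(t)=\frac{h_0\,\eta^{-8/7}}U,\qquad E(t)=\frac{1-U}9+h_0U\left(\frac32J-\frac14\right).
\end{gathered}
$$

The RG-improved form of Eq. (26) is then

$$
T_V=2\int_0^Ldt\,\rho_V(t)\,\big[N_VE(t)-r_Vh(t)\big].\tag{28}
$$

The factor $\rho_V=(1+b_Vg_V^2t/16\pi^2)^{-2}$, with $b_W=19/6$ and $b_B=-41/6$, accounts for the running of $g_V^2g_{aV}$. Equation (28) reproduces Eq. (26) at two loops, but it is not a full resummation of subleading logarithms.

*Table I. Ingredients of Eq. (28).*

| $t$ | $10^3h$ | $10^3E$ | $\rho_W$ | $\rho_B$ |
|---|---|---|---|---|
| $0$ | 5.53 | 0.08 | 1 | 1 |
| $L/2$ | 4.71 | 10.08 | 0.933 | 1.047 |
| $L$ | 4.16 | 18.03 | 0.873 | 1.098 |

Simpson's rule applied to Table I gives $T_W=0.055$ and $T_B=0.106$. Table II compares the outcome with earlier treatments.

*Table II. Coefficients in the square bracket of Eq. (25). The middle rows are our evaluation with $F_1=r_V=0$.*

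| Treatment | $g_{aW}$ | $g_{aB}$ |
|---|---|---|
| One loop, with the masses of Ref. [2] | 1.224 | 0 |
| One-loop matching, running from $\Lambda$ | 1.255 | 0.024 |
| One-loop matching, running from $M=\Lambda/2.72$ | 1.212 | 0.014 |
| **This work** | **1.136(30)** | **0.032(8)** |

In the heavy-fermion completion, starting the one-loop running at the fermion mass underestimates the $g_{aB}$ amplitude by a factor 2.2, and the rate by a factor 5.

The errors in Table II are estimates. They combine the scale variation, a shift $L\to L\pm1$ to represent missing electroweak terms, and an allowance for long-distance weak amplitudes [6,7] of 1% for $g_{aW}$ and 10% for $g_{aB}$. CKM uncertainties are separate.

### B. Meson FCNC decay

The CKM parameters listed in Ref. [2] give $\lambda_t=-(3.23+1.42i)\times10^{-4}$ and $\lambda_c\simeq-0.219$ for $s\to d$. Neglecting a relative phase of about $1^\circ$, Eq. (25) becomes

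$$
|c_{sd}|=8.38\times10^{-7}\,|g_{aW}+\varepsilon g_{aB}|,\qquad \varepsilon=0.027(7).\tag{29}
$$

For a light ALP the width is

$$
\Gamma(K^+\to\pi^+a)=\frac{m_K^3}{64\pi}\,|c_{sd}|^2f_0^2\left(1-\frac{m_\pi^2}{m_K^2}\right)^3 .
$$

With $f_0=0.970$ and $\Gamma_{K^+}=5.32\times10^{-17}$ GeV, this gives

$$
\mathrm{Br}(K^+\to\pi^+a)=5.8\ \mathrm{GeV}^2\,(g_{aW}+\varepsilon g_{aB})^2.\tag{30}
$$

The coefficient $c_{ij}$ does not depend on $m_a$, so the correction applies over the whole mass range accessible in meson decays. Relative to the formula and inputs of Ref. [2], at $g_{aB}=0$ it lowers $|c_{sd}|$ by 14%, and $|c_{bs}|$ and $|c_{bd}|$ by 6%.

### C. Z boson decay

The width for $Z\to\gamma a$ is $m_Z^3g_{a\gamma Z}^2/384\pi$, with $g_{a\gamma Z}=\sin2\theta_W(g_{aW}-g_{aB})$. For a light ALP that escapes the detector, the L3 limit $\mathrm{Br}(Z\to\gamma a)<1.1\times10^{-6}$ [22] gives

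$$
|g_{aW}-g_{aB}|<b_Z=7.8\times10^{-5}\ \mathrm{GeV}^{-1}.\tag{31}
$$

Reference [2] quotes $10^{-4.3}\,\mathrm{GeV}^{-1}$ from this input at $g_{aW}=0$. Its width formula leads us to Eq. (31) instead, and we use this weaker value.

## IV. ALP parameter bounds

Guadagnoli *et al.* [12] reinterpreted the 2016–2024 NA62 data and found $\mathrm{Br}(K^+\to\pi^+a)<1.4\times10^{-11}$ at 90% CL for $m_a=0$. We apply this for $m_a\lesssim10$ MeV, where the mass is unresolved. We also require $\tau_a\gtrsim10$ ns, so that the ALP escapes [11]. For central theory values, Eq. (30) gives

$$
\boxed{|g_{aW}+0.027\,g_{aB}|<b_K=1.56\times10^{-6}\ \mathrm{GeV}^{-1}}\tag{32}
$$

### A. Scenarios with $g_{aW}\neq0$

The photophobic ALP [23] has $g_{aB}=-g_{aW}\tan^2\theta_W$. The other two scenarios of Ref. [2] have $g_{aB}=0$ and $g_{aB}=+g_{aW}\tan^2\theta_W$. In all three, the $g_{aB}$ term changes Eq. (32) by less than 1%, so

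$$
|g_{aW}|<1.6\times10^{-6}\ \mathrm{GeV}^{-1}.\tag{33}
$$

This is 2.5 times stronger than the kaon bound of Ref. [2]. The gain comes from the newer data. The two-loop terms act in the opposite direction: with the same data, the one-loop treatments in Table II overstate the limit.

### B. Scenario with $g_{aW}=0$

Reference [2] has no flavor bound in this case, although one is known to arise from RG running [6]. Equation (32) gives

$$
|g_{aB}|<5.7\times10^{-5}\ \mathrm{GeV}^{-1},\tag{34}
$$

with a theory uncertainty of about 25%.

Here the new calculation itself strengthens the limit. With the same data, the two middle rows of Table II give $7.5\times10^{-5}$ and $1.3\times10^{-4}\,\mathrm{GeV}^{-1}$. The single logarithm makes the central kaon bound clearly stronger than Eq. (31).

### C. Arbitrary ratio $g_{aB}/g_{aW}$

The kaon amplitude is suppressed near $g_{aB}=-37g_{aW}$, and the $Z$ amplitude vanishes at $g_{aB}=g_{aW}$. Neither direction is among the four scenarios. The two constraints together close the allowed region, because

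$$
\begin{aligned}
(1+\varepsilon)g_{aW}&=(g_{aW}+\varepsilon g_{aB})+\varepsilon(g_{aW}-g_{aB}),\\
(1+\varepsilon)g_{aB}&=(g_{aW}+\varepsilon g_{aB})-(g_{aW}-g_{aB}).
\end{aligned}
$$

By the triangle inequality, every point that satisfies both Eqs. (31) and (32) obeys

$$
\begin{aligned}
|g_{aW}|&<\frac{b_K+\varepsilon b_Z}{1+\varepsilon}=3.6\times10^{-6}\ \mathrm{GeV}^{-1},\\
|g_{aB}|&<\frac{b_K+b_Z}{1+\varepsilon}=7.8\times10^{-5}\ \mathrm{GeV}^{-1}.
\end{aligned}\tag{35}
$$

Raising $\varepsilon$ by its estimated error changes the first number to $4.1\times10^{-6}\,\mathrm{GeV}^{-1}$. A bound as strong as the fixed-ratio kaon bound of Ref. [2] therefore holds for every ratio.

The lifetime condition is met along the boundary of this region. There $|g_{a\gamma\gamma}|\lesssim6\times10^{-5}\,\mathrm{GeV}^{-1}$, and $\Gamma(a\to\gamma\gamma)=g_{a\gamma\gamma}^2m_a^3/64\pi$ corresponds to more than 30 ns for $m_a\le10$ MeV. The loop-induced $e^+e^-$ width is too small to change this.

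These are bounds from meson and $Z$ decays only. Astrophysical and beam-dump constraints are not included and can be stronger at these masses.

## V. Conclusion

We have carried the flavor-changing vertex induced by $g_{aW}$ and $g_{aB}$ beyond one-loop matching. Equation (7) determines its QCD corrections from SM functions at every order. Its first-order form, Eq. (13), reduces the scale uncertainty from 5% to about 1%. Equation (26) completes the two-loop UV logarithms for a definition of $\Lambda$ that can be computed in a UV completion.

With current data, these results give the kaon bound (32) and the ratio-independent bounds (35). The same vertex enters $B$ decays and ALP production at CHARM and SHiP. We have not computed the non-logarithmic two-loop electroweak terms, and the $Z$-decay limits on heavier ALPs are unchanged.
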